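\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lr}{\leftrightarrow}

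\title{\scshape Color-avoiding percolation on lattices:\\ the phase transition in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of $\Z^d$ a random subset of $k\ge2$ colors. Two vertices are \emph{color-avoiding connected} (CA-connected) if they remain connected whichever single color is withdrawn. We prove that, for every $d\ge 2$, the density of the infinite CA-component equals, up to constant factors, the product of the percolation probabilities of the $k$ color-deleted graphs. In particular, when $m$ colors are tied for the highest frequency, the order parameter is comparable to the $m$-th power of that of ordinary percolation. Its critical exponent is $m$ for $d\ge11$, and $5m/36$ for the site model on the triangular lattice. In the latter model, the largest critical CA-component in a box of radius $n$ has size $n^{2-5m/48+o(1)}$ if $m\le19$, and $n^{o(1)}$ if $m\ge20$.

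The main step is a reverse Harris inequality for any number of correlated percolation configurations. It holds uniformly up to the critical point and assumes nothing about critical exponents.
\end{abstract}
\noindent
MSC Class: 60K35, 82B43, 60C05

\section{Introduction}

Let every edge of a graph carry a subset of $k\ge2$ colors, and think of a color as an operator that may fail or be compromised. Two vertices are \emph{color-avoiding connected}, or \emph{CA-connected}, if after the withdrawal of any one color the remaining colors still join them. The classes of this equivalence relation are the \emph{CA-components}. This paper determines how the infinite CA-component of a randomly colored lattice emerges at its threshold.

The model goes back to Krause, Danziger and Zlati\'c~\cite{KDZ16,KDZ17}, who colored vertices; the edge version appears in~\cite{KKCZ18}. One of their main findings is that the transition lies outside the universality class of percolation. They argued that, on the Erd\H{o}s-R\'enyi graph, the density of the giant CA-component vanishes with exponent $m$, the number of colors tied for the highest frequency. R\'ath, Varga, Fekete and Molontay~\cite{RVFM22} proved this for equal frequencies. Lichev and Schapira~\cite{LS25} obtained the law of large numbers for the giant for all parameters and identified the regimes below the threshold, see also~\cite{Lic24}. On lattices, the model has been simulated~\cite{GB20}, but we know of no rigorous result on its critical behavior.

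The results above use the fact that a sparse random graph is locally a tree. On a lattice no recursion is available, and one has to estimate the probability that a rare event occurs simultaneously in $k$ configurations which share many of their edges. The dependence can be extreme: if $k\ge3$ and no edge has two colors, then any $k-1$ of the configurations determine the last one. Moreover, in dimensions $3$ to $10$ the order of the probability is unknown even for one configuration.

The closest earlier results belong to the theory of noise sensitivity~\cite{BKS99,SS10}. Garban, Pete and Schramm~\cite{GPS10} showed that the one-arm events of two correlated critical planar configurations are independent up to a constant factor. Tassion and Vanneuville~\cite{TV23} extended this to all arm events. These results concern two configurations, and their proofs rely on planar tools.

We prove such a factorization for the event of being connected to infinity, for any number of configurations and in every dimension. It shows that the exponent $m$ of Krause, Danziger and Zlati\'c is the mean-field case of a general law.

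\subsection{Main results}

The lattice is either $\Z^d$ with $d\ge2$, or the triangular lattice $\T$, realized as $\Z^2$ with the additional edges $\{v,v+(1,1)\}$. The \emph{cells} are the edges (\emph{bond model}) or the vertices (\emph{site model}). We write $\Pr_p$ for Bernoulli percolation on the cells, $\theta(p)$ for the probability that the origin is in an infinite cluster, and $p_c$ for the critical parameter.

Each cell independently receives a subset of $[k]=\{1,\dots,k\}$ with law $\nu$. A cell with no color is absent. As in~\cite{LS25}, $G^i$ consists of the cells carrying some color other than $i$. It is a Bernoulli percolation with parameter
\[p_i^*=1-\nu(\emptyset)-\nu(\{i\}).\]
Two distinct vertices are CA-connected if they lie in a common cluster of $G^i$ for every $i\in[k]$. We denote by $\widetilde\cC(v)$ the CA-component of $v$, and set $\widetilde\theta(\nu)=\Pr(|\widetilde\cC(0)|=\infty)$.

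For $\kappa>0$, the law $\nu$ is \emph{$\kappa$-regular} if $\nu(\{i\})\ge\kappa$ for all $i\in[k]$ and at least one of the following holds:
\begin{enumerate}[(a)]
\item a cell has two or more colors with probability at least $\kappa$;
\item $k\ge3$ and the model is the bond model on $\Z^d$.
\end{enumerate}
Case (a) includes independent colors, as in~\cite{LS25,RVFM22}. Case (b) includes the model with one color per edge.

\begin{theorem}\label{thm:main}
Fix the lattice, $k\ge2$ and $\kappa>0$. There are $c,C>0$ such that every $\kappa$-regular law $\nu$ satisfies
\[c\prod_{i=1}^k\theta(p_i^*)\ \le\ \widetilde\theta(\nu)\ \le\ C\prod_{i=1}^k\theta(p_i^*).\]
\end{theorem}

For independent colors, the lower bound with $c=1$ follows from Harris' inequality. With one color per edge, the graphs $G^i$ need not be positively associated, and both bounds require an argument.

To read off the exponent, fix frequencies $r_1=\dots=r_m>r_{m+1}\ge\dots\ge r_k>0$ with sum $1$, where $m\in[k]$. Consider either of two families $(\nu_\lambda)$.
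\begin{itemize}
\item Each color $i$ is present independently with probability $1-\e^{-\lambda r_i}$.
\item In case (b), with $1-r_1>p_c$, each edge is present with probability $\lambda$ and then gets a single color, equal to $i$ with probability $r_i$.
\end{itemize}
Let $\lambda_c$ be the value of $\lambda$ at which $p_1^*=p_c$.

\begin{corollary}\label{cor:exp}
One has $\widetilde\theta(\nu_\lambda)=0$ for $\lambda<\lambda_c$, and $\widetilde\theta(\nu_\lambda)\asymp\theta(p_1^*)^m$ as $\lambda\downarrow\lambda_c$. Thus, whenever the percolation exponent $\beta$ exists, the exponent of CA-percolation is $m\beta$. In particular,
\begin{enumerate}[(i)]
\item $\widetilde\theta(\nu_\lambda)=(\lambda-\lambda_c)^{5m/36+o(1)}$ for the site model on $\T$;
\item $\widetilde\theta(\nu_\lambda)\asymp(\lambda-\lambda_c)^m$ for the bond model on $\Z^d$ with $d\ge11$.
\end{enumerate}
\end{corollary}

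Our second theorem concerns the critical point itself.

\begin{theorem}\label{thm:crit}
Consider the family with independent colors at $\lambda=\lambda_c$.
\begin{enumerate}[(i)]
\item If $\Pr_{p_c}(0\lr v)=|v|^{-a+o(1)}$ as $|v|\to\infty$ for some $a>0$, then $\Pr(v\in\widetilde\cC(0))=|v|^{-ma+o(1)}$.
\item For the site model on $\T$, let $\Gamma_n$ be the size of the largest CA-component of the colored graph induced on $[-n,n]^2$. Then
\[\frac{\log\Gamma_n}{\log n}\xrightarrow[n\to\infty]{\Pr}\max\Big(2-\frac{5m}{48},\,0\Big).\]
\end{enumerate}
\end{theorem}

The hypothesis of (i) holds with $a=5/24$ for sites of $\T$~\cite{LSW02,SW01}, and with $a=d-2$ for bonds of $\Z^d$ when $d\ge11$~\cite{FH17}. So the critical CA-component of the origin has \emph{finite} mean size exactly when $m\ge10$ in the first case, and exactly when $m\ge2$ in the second. In ordinary percolation the critical mean size is always infinite.

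Theorem~\ref{thm:main} comes from a statement that does not mention colors. For a function $g$ of the configuration, let $P_sg(\omega)$ be the mean of $g$ after each cell of $\omega$ is resampled independently with probability $1-\e^{-s}$. We call a family of configurations $\omega^i\sim\Pr_{p_i}$, $i\in[k]$, \emph{$s$-decorrelated} if
\begin{equation}\label{eq:decor}
\big\|\E[g(\omega^i)\mid(\omega^j)_{j\ne i}]\big\|_2\le\|P_sg\|_2\qquad\text{for all $i\in[k]$ and $g\in L^2(\Pr_{p_i})$.}
\end{equation}
Here $s>0$ may be arbitrarily small. For example, dynamical percolation observed at $k$ distinct times has this property for some $s>0$, by Lemma~\ref{lem:decor}. Let $\Lambda_R$ be the set of cells contained in $[-R,R]^d$.

\begin{theorem}\label{thm:decouple}
Fix the lattice, $k\ge2$ and $s,\kappa>0$. Let $(\omega^i)_{i\in[k]}$ be an $s$-decorrelated family with $p_i\in[\kappa,1-\kappa]$ and $\theta(p_i)>0$ for all $i$. For finite nonempty sets of cells $U_1,\dots,U_k$, set
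\[\Phi(U_1,\dots,U_k)=\frac{\Pr(U_i\lr\infty\text{ in }\omega^i\text{ for all }i\in[k])}{\prod_{i=1}^k\Pr_{p_i}(U_i\lr\infty)}.\]
\begin{enumerate}[(i)]
\item One has $\Phi(U_1,\dots,U_k)\le C$, where $C$ depends neither on the family nor on the sets.
\item As $R\to\infty$, $\Phi(\Lambda_R,\dots,\Lambda_R)\to1$ uniformly over all such families.
\end{enumerate}
\end{theorem}

\paragraph{Outline of the proofs.}
Let $F$ be the indicator of $\{U\lr\infty\}$ divided by its probability, and cut the lattice into blocks of large fixed side $r$. The first step combines two observations. Opening $j$ blocks multiplies the mean of $F$ by at most $Cr^dj$, whose exponential growth rate in $j$ does not depend on $r$. So $F$ is a \emph{global} function of the blocks in the sense of~\cite{KLLM24,KLM23}, and its component involving $j$ blocks grows at most exponentially in $j$, at a rate independent of $r$. On the other hand, $F$ sees in each block only the clusters touching its boundary. By the revealment method of~\cite{SS10}, noise therefore damps this component at a rate that can be made as large as we wish. This gives the upper bound with an arbitrarily small loss in the exponent.

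The second step removes the loss. We reveal the cells $x$ in decreasing order of $\Pr_p(x\lr U)$, and let $F_n$ be the conditional mean of $F$ when this probability has dropped to $2^{-n}$. The Kozma--Nitzan inequality gives $F_n\le C2^n$. Gladkov's inequality shows that, given $U\lr\infty$, each remaining cell touches the infinite cluster with probability at most $C2^{-n/2}$. We deduce that the noised increment $F_{n+1}-F_n$ is exponentially small in $n$, which outweighs the loss $2^{\eps n}$ from the first step. Since scales are measured by connection probabilities and not by distance, no decay rate at $p_c$ is needed.

\paragraph{Further notation and terminology.}
Let $\cX$ be the set of cells. Two cells are \emph{adjacent} if they are neighboring vertices, or edges with a common endpoint. Both models thus become site percolation on a connected graph $\cX$, whose maximum degree we call $\Delta$. We write $N(W)$ for the set of cells adjacent to some cell of $W$. The \emph{position} of a vertex is the vertex itself, and that of an edge is its coordinatewise smaller endpoint. Distances $|x-y|$ and diameters refer to positions and to the sup-norm. Adjacent cells are at distance at most $1$, and at most $d+1$ cells share a position.

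A configuration is the set $\omega\subseteq\cX$ of open cells, and $\omega_W=\omega\cap W$. Paths are self-avoiding, and a path is open if all its cells are, ends included. We freely use Harris' inequality, the uniqueness of the infinite cluster and the right-continuity of $\theta$, see~\cite{Gri99}. For every cell $x$,
\begin{equation}\label{eq:cell}
p\,\theta(p)\le\Pr_p(x\lr\infty)\le\theta(p).
\end{equation}
Constants $c,C$ may change from line to line. They depend only on the lattice and on the parameters declared fixed. We write $f\asymp g$ for $cg\le f\le Cg$.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:proofs} carries out the two steps above and deduces the main results. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries on percolation and product spaces}\label{sec:prelim}

The inequalities in this section are known results or small variants of them. We include proofs so as to have exactly the forms we need, for sites as well as for bonds.

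\subsection{Two connection inequalities}

A \emph{network} is a finite bipartite graph whose vertices are \emph{nodes} on one side and \emph{cells} on the other. Nodes are always open, and cells are open independently with probability $p\in(0,1)$.

The first inequality was conjectured by Kozma and Nitzan~\cite{KN24}. Several forms of it were established in 2026 in the proofs that $\theta(p_c)=0$, see~\cite{Lean26,OAI26}. We claim no originality for the argument below. Its triangular basis comes from that line of work, and its resampling scheme from~\cite{BHK06}.

\begin{lemma}\label{lem:KN}
For nodes $o,b$ and a nonempty set $Y$ of nodes in a network,
\[\Pr(o\lr b)\ge\Pr(o\lr Y)\min_{y\in Y}\Pr(y\lr b).\]
\end{lemma}
\begin{proof}
We may assume that $o\notin Y$. Number the nodes $1,\dots,n$ so that $Y=[l]$. For sets of nodes $S$ and $W$, let $C_S$ be the set of nodes connected to $S$, and let $C_S^W$ be the same set after all cells adjacent to $W$ are closed. The events $\{C_S=W\}$ and $\{C_S^{W'}=W\}$ depend only on the cells adjacent to $W$, while $C_{S'}^W$ depends only on the other cells. On $\{C_S=W\}$, one has $C_{S'}=C_{S'}^W$ for every $S'$ disjoint from $W$.

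For a non-negative increasing function $f$ on $\{C\subseteq[n]:\min C=j\}$, define a vector $v_j^f\in\mathbb R^n$ by
\[v_j^f(x)=\E\big[f(C_x)\one_{\{\min C_x=j\}}\big].\]
Let $h_j=v_j^1$, and let $\cK$ be the closed convex cone spanned by $h_1,\dots,h_n$. We show by downward induction on $j$ that $v_j^f\in\cK$ for every such $f$.

Put $S=[j-1]$. For $W\supseteq S$ with $j\notin W$, let $\varphi(W)=\E f(C_j^W)$. For $C$ with $\min C=j$, let $Tf(C)=\E\varphi(C_S^C)$. The function $\varphi$ is decreasing, so $Tf$ is non-negative and increasing. We have
\begin{align*}
v_j^f(x)-v_j^{Tf}(x)&=\E\big[(f(C_j)-\varphi(C_S))\one_{\{j\notin C_S,\ x\in C_j\}}\big]\\
&=\E\big[(\varphi(C_S)-f(C_j))\one_{\{j\notin C_S,\ \min C_x>j\}}\big]=\sum_{i>j}v_i^\psi(x),
\end{align*}
where $\psi(C)=\E[(\varphi(C_S^C)-f(C_j^C))\one_{\{j\notin C_S^C\}}]$ for $\min C>j$. The first equality follows by conditioning on $C_j$, and the third by conditioning on $C_x$. The second holds because, conditioning on $C_S$, the variable $f(C_j)-\varphi(C_S)$ has mean zero on $\{j,x\notin C_S\}$.

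Writing $W$ for the random set $C_S^C$, the independence noted above gives
\[\psi(C)=\E\big[(f(C_j^W)-f(C_j^C))\one_{\{j\notin W\}}\big].\]
If $j\notin W$, then $C_j^C\subseteq C_j^W$, so the integrand is non-negative. When $C$ grows, both $W$ and $C_j^C$ shrink, so the integrand increases. Hence $\psi$ is non-negative and increasing, and $v_j^f-v_j^{Tf}\in\cK$ by induction. Iterating, $v_j^f-v_j^{T^tf}\in\cK$ for all $t$. Now $T$ is a Markov kernel on a finite set, and it leads from every state to $\{j\}$ with positive probability. So $T^tf$ tends to a constant $c\ge0$. Thus $v_j^f-ch_j\in\cK$, which completes the induction.

Since $h_j(x)=0$ for $x<j$ and $h_j(j)>0$, there are reals $(\alpha_y)_{y\in Y}$ such that the functional $\mathcal R(v)=v(o)-\sum_{y\in Y}\alpha_yv(y)$ vanishes at $h_1,\dots,h_l$. For $j>l$ we have $\mathcal R(h_j)=h_j(o)\ge0$. So $\mathcal R\ge0$ on $\cK$. We apply $\mathcal R$ to three vectors.
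\begin{itemize}
\item The vector $\sum_{j\le l}h_j=\Pr(\cdot\lr Y)$ gives $\sum_y\alpha_y=\Pr(o\lr Y)$.
\item For $y\in Y$ and $f(C)=\one_{\{|C|\ge2\}}$, the vector $v_y^f=h_y-\Pr(C_y=\{y\})\one_{\{y\}}$ gives $\alpha_y\ge0$.
\item For $f(C)=\one_{\{b\in C\}}$, the vector $\sum_jv_j^f=\Pr(\cdot\lr b)$ gives $\Pr(o\lr b)\ge\sum_y\alpha_y\Pr(y\lr b)$.
\end{itemize}
Together, these prove the lemma.
\end{proof}

For bond percolation, the next inequality is due to Gladkov~\cite{Gla24}, with $8$ in place of $8/p$. We follow his proof, adding a weight because two paths may now share a cell.

\begin{lemma}\label{lem:Gladkov}
For distinct nodes $o,a,b$ in a network,
\[\Pr(o\lr a,\ o\lr b)^2\le\frac8p\,\Pr(o\lr a)\,\Pr(o\lr b)\,\Pr(a\lr b).\]
\end{lemma}
\begin{proof}
Run a depth-first search of the open cluster of $o$ in $\omega$, examining one vertex at a time, and stop if $a$ or $b$ is reached. Let $\cJ_t$ be the set of the first $t$ examined cells, or of all of them if there are fewer. Let $\omega'_t$ agree with $\omega$ on $\cJ_t$ and be resampled elsewhere. Let $\Psi_t$ be the maximum of $p^{|\gamma\cap\gamma'\cap\cJ_t|}$ over $\omega$-open paths $\gamma$ from $o$ to $b$ and $\omega_t'$-open paths $\gamma'$ from $a$ to $b$, with $\max\emptyset=0$.

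We claim that $\E\Psi_{t+1}\le\E\Psi_t$. Condition on the first $t$ answers, which determine the next cell $x$, and on the states of all cells other than $x$ in both configurations. Let $u_{ij}$ be the value of $\Psi_t$ when $x$ has the states $i$ and $j$. It is increasing in $i$ and $j$. The claim follows from
\[(1-p)u_{00}+p\max(u_{10},u_{01},pu_{11})\le(1-p)^2u_{00}+p(1-p)(u_{10}+u_{01})+p^2u_{11},\]
which monotonicity gives for each of the three terms in the maximum. Thus, for the final values $\omega'$ and $\Psi$,
\begin{equation}\label{eq:BK}
\Pr(\Psi\ge p)\le p^{-1}\E\Psi_0=p^{-1}\Pr(o\lr b)\Pr(a\lr b).
\end{equation}

Let $E$ be the event that the search stops at $a$. On $E$, the stack is an open path $P$ from $o$ to $a$, and every examined open vertex outside $P$ has had all its neighbors examined. So if $o\lr b$ in $\omega$, then $b$ is joined to some $v\in P$ through unexamined open vertices. The same holds in $\omega'$, with some $v'\in P$. If $v$ equals or precedes $v'$ on $P$, then the paths $o\to v\to b$ and $a\to v'\to b$ share at most one examined cell, so $\Psi\ge p$. Given the search, $\omega$ and $\omega'$ are independent with the same law. By the Cauchy-Schwarz inequality and symmetry,
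\[\Pr(E,\ o\lr b)^2\le\Pr(E)\,\Pr(E,\ o\lr b\text{ in $\omega$ and in }\omega')\le2\,\Pr(o\lr a)\,\Pr(\Psi\ge p).\]
Now use~\eqref{eq:BK}, and add the symmetric contribution in which the search stops at $b$.
\end{proof}

We return to the lattice.

\begin{corollary}\label{cor:scales}
Fix $\kappa>0$. Let $p\in[\kappa,1-\kappa]$ satisfy $\theta(p)>0$, let $U\subset\cX$ be finite and nonempty, and set
\[A=\{U\lr\infty\},\qquad V_n=\{x\in\cX:\Pr_p(x\lr U)>2^{-n}\}\quad(n\ge0).\]
\begin{enumerate}[(i)]
\item For every finite $W\subset\cX$, $\Pr_p(\omega\cup W\in A)\le(1+\Delta|W|/\kappa)\Pr_p(A)$.
\item For every finite $W\subseteq V_n$, $\Pr_p(\omega\cup W\in A)\le2^{n+1}\kappa^{-1}\Pr_p(A)$.
\item For every $x\notin V_n$, $\Pr_p(N(x)\lr\infty\mid A)\le C2^{-n/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Considering the part of an infinite path after its last visit to $W$, we get
\[\Pr_p(\omega\cup W\in A)\le\Pr_p(A)+\Pr_p(N(W)\lr\infty).\]
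Together with~\eqref{eq:cell}, this gives (i).

Write $t(x)=\Pr_p(x\lr U)$. By Harris' inequality,
\begin{equation}\label{eq:harnack}
t(y)\ge\kappa\,t(x)\quad\text{for adjacent cells $x,y$.}
\end{equation}
Form a network from the cells with position in a large box. Attach a node to each pair of adjacent cells, a node $a_y$ to each single cell $y$, a node $o$ to all cells on the boundary of the box, and a node $b$ to all cells of $U$. As the box grows, $\Pr(o\lr b)\to\Pr_p(A)$, and $\Pr(a_y\lr b)\to t(y)$ by uniqueness of the infinite cluster. Lemma~\ref{lem:KN} therefore gives
\[\Pr_p(A)\ge\Pr_p(N(W)\lr\infty)\min_{y\in N(W)}t(y),\]
and (ii) follows from~\eqref{eq:harnack}.

Finally, $\limsup\Pr(o\lr a_y)\le\theta(p)+\Pr_p(A)\le2\Pr_p(A)/p$. So Lemma~\ref{lem:Gladkov} gives $\Pr_p(y\lr\infty\mid A)\le4\sqrt{t(y)}/p$. Summing over $y\in N(x)$ and using~\eqref{eq:harnack} proves (iii).
\end{proof}

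For an integer $w\ge1$, set
\[\pi_p(w)=\max_{x\in\cX}\Pr_p\big(N(x)\lr\{y:|y-x|\ge w\}\big).\]
This quantity increases with $p$, and its limit as $w\to\infty$ is at most $\Delta\theta(p)$.

\begin{lemma}\label{lem:dichotomy}
For every $\delta>0$ there are $w\ge1$ and $p_0$ with $\theta(p_0)>0$ such that every $p$ with $\theta(p)>0$ satisfies $p\ge p_0$ or $\pi_p(w)\le\delta$.
\end{lemma}
\begin{proof}
If $\theta(p_c)>0$, take $p_0=p_c$. Otherwise, by right-continuity, choose $p_0>p_c$ with $\Delta\theta(p_0)<\delta$, and then $w$ with $\pi_{p_0}(w)\le\delta$.
\end{proof}

\subsection{Noise, revealment and decorrelated families}

For finite $S\subset\cX$, let $\chi_S=\prod_{x\in S}\chi_x$, where $\chi_x=(\one_{\{x\in\omega\}}-p)/\sqrt{p(1-p)}$. These functions form an orthonormal basis of $L^2(\Pr_p)$, and we write $\widehat f(S)=\E[f\chi_S]$. The operator $P_s$ multiplies $\widehat f(S)$ by $\e^{-s|S|}$. Conditioning on $\omega_V$ keeps exactly the terms with $S\subseteq V$.

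If $p\in[\kappa,1-\kappa]$ and $g$ is a finite combination of the $\chi_S$ with $|S|\le\ell$, then hypercontractivity~\cite[Chapter~10]{OD14} gives
\begin{equation}\label{eq:Bonami}
\|g\|_{32}\le C(\kappa)^\ell\,\|g\|_2.
\end{equation}

An \emph{exploration} queries cells one at a time, each choice depending only on the previous answers. The next lemma is the revealment inequality of Schramm and Steif~\cite{SS10}, restricted to a subset of the cells.

\begin{lemma}\label{lem:SS}
Let $h$ be determined by an exploration of a finite set of cells which queries each $x\in I$ with probability at most $\delta$. Then, for every $\ell\ge1$,
\[\sum_{S\subseteq I,\ |S|=\ell}\widehat h(S)^2\le\ell\delta\|h\|_2^2.\]
\end{lemma}
\begin{proof}
Let $g=\sum_{S\subseteq I,|S|=\ell}\widehat h(S)\chi_S$. Let $\cJ$ be the queried set and $\cF$ the $\sigma$-field of the exploration. Given $\cF$, the cells outside $\cJ$ keep their law. Substituting the queried values into $g$ does not change the coefficients of the sets of size $\ell$ that avoid $\cJ$. Hence
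\[\E[g^2\mid\cF]\ge\E[g\mid\cF]^2+\sum_{S\cap\cJ=\emptyset}\widehat g(S)^2.\]
Taking expectations gives $\|\E[g\mid\cF]\|_2^2\le\ell\delta\|g\|_2^2$. Therefore $\|g\|_2^2=\E[h\,\E[g\mid\cF]]\le\sqrt{\ell\delta}\,\|h\|_2\|g\|_2$.
\end{proof}

We will check~\eqref{eq:decor} with the usual connected-support criterion for maximal correlation, see~\cite{Mos10}.

\begin{lemma}\label{lem:decor}
Let $\omega^i\sim\Pr_{p_i}$ for $i\in[k]$. Suppose that $\cX$ is partitioned into groups of at most $l$ cells, and that the restrictions of $(\omega^1,\dots,\omega^k)$ to the groups are independent. Suppose also that the following holds in every group and for every $i$. Whenever two values $\xi,\xi'$ of $\omega^i$ differ in one cell, there is a value $y$ of $(\omega^j)_{j\ne i}$ such that $(\xi,y)$ and $(\xi',y)$ both have probability at least $\rho$. Then the family is $s$-decorrelated with $s=\rho/(4l^3)$.
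\end{lemma}
\begin{proof}
Let $h$ be a mean-zero function of $\omega^i$ in one group. Some $\xi,\xi'$ differing in one cell satisfy $|h(\xi)-h(\xi')|\ge\|h\|_2/l$. So the expected conditional variance of $h$ given $(\omega^j)_{j\ne i}$ is at least $\rho\|h\|_2^2/(2l^2)$. Thus, in each group, conditional expectation preserves constants, and maps mean-zero functions to mean-zero functions with norm at most $\e^{-ls}$.

The operator in~\eqref{eq:decor} is the tensor product of these operators. Its squared norm at $g$ is therefore at most $\sum_S\e^{-2ls\,n(S)}\widehat g(S)^2$, where $n(S)\ge|S|/l$ is the number of groups meeting $S$.
\end{proof}

\subsection{A level inequality for global functions}

Let $X_1,X_2,\dots$ be independent variables with finite ranges, and let $E_i$ denote averaging over $X_i$. Every $f\in L^2$ has an orthogonal decomposition $f=\sum_Sf^{=S}$ over finite sets $S$, where $f^{=S}$ depends only on $X_S=(X_i)_{i\in S}$ and $E_if^{=S}=0$ for $i\in S$. Set $f^{=j}=\sum_{|S|=j}f^{=S}$. We call $f$ \emph{global} if
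\[\E\big[|f|\bigm|X_S\big]\le2^{|S|}\quad\text{for every finite $S$, including $S=\emptyset$.}\]
Hypercontractivity for such functions was discovered by Keevash, Lifshitz, Long and Minzer~\cite{KLLM24}. The following proposition is a crude form of the level inequality of Keller, Lifshitz and Marcus~\cite{KLM23}, and we follow their strategy. What matters for us is that the bounds do not depend on the laws of the $X_i$.

\begin{proposition}\label{prop:level}
Let $q\ge4$ and $K\ge1$. If $f$ is global and $|f|\le K$, then for every $j\ge0$,
\[\|f^{=j}\|_2\le K^{1/q}(2q)^j\qquad\text{and}\qquad\|f^{=j}\|_q\le K^{1/q}(2q)^{2j}.\]
\end{proposition}
\begin{proof}
The hypotheses pass to $\E[f\mid X_1,\dots,X_n]$. By Fatou's lemma, we may thus assume that there are only $n$ variables. Let $L_S=\prod_{i\in S}(\mathrm{Id}-E_i)$, and let $D_{S,x}g$ be the function of the remaining variables obtained by setting $X_S=x$ in $L_Sg$. Let $Tg=\sum_jq^{-j}g^{=j}$. We first show that, for every $g$ with values in a Euclidean space,
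\begin{equation}\label{eq:hyper}
\|Tg\|_q^q\le\sum_S\sum_x\Pr(X_S=x)\,\|D_{S,x}g\|_2^q.
\end{equation}

For $n=1$, write $g=a+u$ with $a$ constant and $\E u=0$. Taylor's formula gives
\[|a+u/q|^q\le|a|^q+|a|^{q-2}\langle a,u\rangle+\tfrac12(|a|+|u|/q)^{q-2}|u|^2.\]
Distinguishing whether or not $|u|/q\le|a|/(q-1)$, we find that $(|a|+|u|/q)^{q-2}\le\e|a|^{q-2}+|u|^{q-2}$. Hence
\[\E|a+u/q|^q\le|a|^q+\tfrac q2|a|^{q-2}\E|u|^2+\E|u|^q\le\|g\|_2^q+\E|u|^q,\]
which is~\eqref{eq:hyper}. For general $n$, let $T'$ be the operator $T$ in the first $n-1$ variables. The case $n=1$ gives
\[\|Tg\|_q^q\le\E\big[(E_n|T'g|^2)^{q/2}\big]+\E|T'L_{\{n\}}g|^q.\]
In the first term, apply the induction hypothesis to $g$ viewed as a function of $X_1,\dots,X_{n-1}$ with values in $L^2(X_n)$. In the second, apply it for each value of $X_n$. This yields the terms of~\eqref{eq:hyper} with $n\notin S$ and with $n\in S$, respectively.

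We now prove the proposition by induction on $j$, the case $j=0$ being clear. Put $g=f^{=j}$, $B=K^{1/q}(2q)^j$ and $M=\max_{S,x}\|D_{S,x}g\|_2$, where $S=\emptyset$ is allowed. Since $\sum_S\|L_Sg\|_2^2=2^j\|g\|_2^2$, inequality~\eqref{eq:hyper} gives
\begin{equation}\label{eq:M}
\|g\|_q\le(2q)^jM.
\end{equation}
So it suffices to show that $M\le B$.

Expanding the product $L_S$ shows that $3^{-|S|}D_{S,x}f$ is global and bounded by $K$. Also $D_{S,x}g=(D_{S,x}f)^{=j-|S|}$, which vanishes if $|S|>j$. For $S\ne\emptyset$, induction thus gives
\[\|D_{S,x}g\|_2\le3^{|S|}K^{1/q}(2q)^{j-|S|}\le B.\]
Suppose that $M>B$. Then $M=\|g\|_2$. The bounds $\E|f|\le1$ and $|f|\le K$ imply $\|f\|_{q/(q-1)}\le K^{1/q}$. So H\"older's inequality and~\eqref{eq:M} give $M^2=\E[fg]\le BM$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Section~\ref{sec:blocks} contains the first step of the outline. We then prove Theorems~\ref{thm:decouple}, \ref{thm:main} and~\ref{thm:crit}, in this order.

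\subsection{Factorization up to a small power}\label{sec:blocks}

A function of $\omega$ is \emph{$r$-coarse} if it depends only on the union of the open clusters of diameter at least $r$. For $q\ge4$, set $\eta_q=(4q)^{-q^2}$. A bounded function $H$ is \emph{$(s,q)$-tame with constant $M$} if it can be written as $H=\sum_{j\ge0}H_j$ in $L^2$, with
\[\|H_j\|_q\le M(2q)^{2j}\qquad\text{and}\qquad\|P_sH_j\|_2\le M\eta_q^j.\]
In that case $\|P_sH\|_2\le2M$.

\begin{proposition}\label{prop:blocks}
Fix $s,a>0$ and $q\ge4$. There is $\delta>0$ such that, for every $w\ge1$, there are $r$ and $C$ with the following property. Let $p\in(0,1)$ satisfy $\pi_p(w)\le\delta$. Let $F\ge0$ be a bounded $r$-coarse function such that
\begin{equation}\label{eq:poly}
\E[F\mid\omega_W]\le(1+|W|)^a\quad\text{for every finite }W\subset\cX.
\end{equation}
Let $V\subseteq\cX$, let $V^+$ be the set of cells within distance $r$ of $V$, and suppose that $\E[F\mid\omega_{V^+}]\le K$, where $K\ge1$. Then $\E[F\mid\omega_V]$ is $(s,q)$-tame with constant $CK^{1/q}$.
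\end{proposition}
\begin{proof}
Choose, in this order,
\[\sigma=\frac{\eta_q^{2^{d+1}}}{16q^2},\qquad\delta=\sigma s^2,\qquad r=\Big\lceil\frac{2dw\log(1/\sigma)}s\Big\rceil.\]
For $u\in\{0,\dots,r-1\}^d$, tile $\Z^d$ by the cubes $u+rz+\{0,\dots,r-1\}^d$ with $z\in\Z^d$. A \emph{block} is the set of cells with position in one cube, and $\cP_u$ is the resulting partition of $\cX$. Let $\partial B$ be the set of cells of a block $B$ whose position lies on a face of its cube. The \emph{margin} $\mathcal M_u$ consists of the cells $x$ at distance less than $w$ from $\partial B$, where $B$ is the block containing $x$.

For finite $S\subset\cX$, let $b_u(S)$ be the number of blocks of $\cP_u$ meeting $S$, and put
\[\mu_u(S)=\e^{-s|S|}\sigma^{|S\cap\mathcal M_u|}.\]
Each cell lies in the margin for a fraction at most $2dw/r$ of the shifts $u$. By Jensen's inequality and the choice of $r$,
\begin{equation}\label{eq:shift}
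r^{-d}\sum_u\mu_u(S)\ge\e^{-2s|S|}.
\end{equation}

\emph{Growth of the levels.} Fix $u$. Let $F^{(u)}$ be the conditional expectation of $F$ given the blocks of $\cP_u$ that meet $V$. These blocks lie in $V^+$, so $0\le F^{(u)}\le K$. Regard $F^{(u)}$ as a function of the independent variables $(\omega_B)_{B\in\cP_u}$. By~\eqref{eq:poly}, $F^{(u)}/C_0$ is global, where
\[C_0=\max_{j\ge0}2^{-j}\big(1+(d+1)r^dj\big)^a.\]
Proposition~\ref{prop:level} gives
\begin{equation}\label{eq:growth}
\|(F^{(u)})^{=j}\|_2\le C_0K^{1/q}(2q)^j,\qquad\|(F^{(u)})^{=j}\|_q\le C_0K^{1/q}(2q)^{2j}.
\end{equation}
Here $(F^{(u)})^{=j}$ is the part of the Fourier expansion of $F^{(u)}$ on the sets $S$ with $b_u(S)=j$.

\emph{Damping of the levels.} In each block $B$, query the cells of $\partial B$. Then keep querying cells of $B$ adjacent to an open queried cell, as long as possible. Let $\cF_B$ be the $\sigma$-field of this exploration.

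A cluster of diameter at least $r$ fits in no block. So each of its cells is joined to $\partial B$ inside its own block $B$, and is queried. Closing all unqueried cells therefore does not change $F$. Hence $F$ is measurable with respect to the independent $\sigma$-fields $\cF_B$, and so is $F^{(u)}$. For a finite set $\cS$ of blocks, it follows that $(F^{(u)})^{=\cS}$ belongs to $\bigotimes_{B\in\cS}L_0^2(\cF_B)$, where $L_0^2$ denotes the mean-zero functions.

A cell outside the margin is queried with probability at most $\pi_p(w)\le\delta$. Let $h\in L_0^2(\cF_B)$. Separating the sets that meet the margin from those that do not, and applying Lemma~\ref{lem:SS} to the latter, we get
\[\sum_{S\subseteq B}\mu_u(S)\widehat h(S)^2\le\Big(\sigma+\delta\sum_{\ell\ge1}\ell\e^{-s\ell}\Big)\|h\|_2^2\le2\sigma\|h\|_2^2,\]
since $\sum_\ell\ell\e^{-s\ell}=(2\sinh(s/2))^{-2}\le s^{-2}$. In other words, the Fourier multiplier $\sqrt{\mu_u}$ has norm at most $\sqrt{2\sigma}$ on $L_0^2(\cF_B)$. The weight $\mu_u$ is multiplicative over blocks, and operator norms multiply under tensor products of Hilbert spaces. Summing over all $\cS$ of size $i$ and using~\eqref{eq:growth}, we obtain
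\begin{equation}\label{eq:damp}
\sum_{S\subseteq V,\ b_u(S)=i}\mu_u(S)\widehat F(S)^2\le(2\sigma)^i\|(F^{(u)})^{=i}\|_2^2\le C_0^2K^{2/q}(8q^2\sigma)^i.
\end{equation}
We used here that $F$ and $F^{(u)}$ have the same coefficients on subsets of $V$.

\emph{The decomposition.} Set $H_j=\E[(F^{(0)})^{=j}\mid\omega_V]$. These functions sum to $\E[F\mid\omega_V]$, and~\eqref{eq:growth} bounds their $L^q$ norms. A block of $\cP_u$ meets at most $2^d$ blocks of $\cP_0$, so $b_u(S)\ge2^{-d}b_0(S)$. By~\eqref{eq:shift}, \eqref{eq:damp} and the choice of $\sigma$,
\[\|P_sH_j\|_2^2=\sum_{S\subseteq V,\ b_0(S)=j}\e^{-2s|S|}\widehat F(S)^2\le C_0^2K^{2/q}\sum_{i\ge2^{-d}j}(8q^2\sigma)^i\le2C_0^2K^{2/q}\eta_q^{2j}.\qedhere\]
\end{proof}

Tameness lets us pass from one configuration to several.

\begin{lemma}\label{lem:multi}
Fix $k\ge2$, and let $q\ge2k$. Let $(\omega^i)_{i\in[k]}$ be $s$-decorrelated, and let $f_2,\dots,f_k$ be $(s,q)$-tame with constant $M$ under $\Pr_{p_2},\dots,\Pr_{p_k}$, respectively. Then every bounded $g$ satisfies
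\[\Big|\E\Big[g(\omega^1)\prod_{i=2}^kf_i(\omega^i)\Big]\Big|\le CM^{k-1}\|P_sg\|_2^{1-1/q}\|g\|_\infty^{1/q}.\]
\end{lemma}
\begin{proof}
Expand the functions $f_i=\sum_jH_{i,j}$ one after the other. Each expansion is legitimate, because the product of the other factors is in $L^2$ by H\"older's inequality. Consider one term
\[I=\E\Big[g(\omega^1)\prod_{i=2}^kH_{i,j_i}(\omega^i)\Big],\qquad J=\max_ij_i.\]
Condition on all configurations except $\omega^1$. Then~\eqref{eq:decor} and H\"older's inequality give
\[|I|\le\|P_sg\|_2\,M^{k-1}(2q)^{qJ}.\]
Conditioning instead on all configurations except one $\omega^i$ with $j_i=J$ gives
\[|I|\le\|g\|_\infty\,\eta_q^J\,M^{k-1}(2q)^{qJ}.\]
The geometric mean of these bounds, with weights $1-1/q$ and $1/q$, equals $M^{k-1}\|P_sg\|_2^{1-1/q}\|g\|_\infty^{1/q}2^{-qJ}$. There are at most $(J+1)^{k-1}$ terms for each $J$, so summing proves the lemma.
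\end{proof}

\begin{corollary}\label{cor:eps}
Suppose that $\theta(p_c)=0$, and fix $m\ge1$, $s,a>0$ and $\eps\in(0,1)$. There are $r$ and $C$ with the following property. Let $A$ be an $r$-coarse event and let $\gamma>0$ satisfy $\Pr_{p_c}(A\mid\omega_W)\le\gamma(1+|W|)^a$ for all finite $W$. Then every $s$-decorrelated family of $m$ critical configurations satisfies
\[\Pr(\omega^1,\dots,\omega^m\in A)\le C\gamma^{m-\eps}.\]
\end{corollary}
\begin{proof}
We may assume that $m\ge2$ and $\gamma\le1$. Take $q=2m/\eps$. Since $\pi_{p_c}(w)\to0$, Proposition~\ref{prop:blocks} applies to $F=\one_A/\gamma$, with $V=\cX$ and $K=1/\gamma$. So $F$ is $(s,q)$-tame with constant $C\gamma^{-1/q}$. Lemma~\ref{lem:multi} with $g=F$ gives $\E\prod_iF(\omega^i)\le C\gamma^{-(m+1)/q}\le C\gamma^{-\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decouple}}

Throughout this section, $k$, $s$ and $\kappa$ are fixed. We first work with one configuration, in the setting of Corollary~\ref{cor:scales}. Set
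\[Q=\Pr_p(\,\cdot\mid A),\qquad F=\frac{\one_A}{\Pr_p(A)},\qquad F_n=\E[F\mid\omega_{V_n}],\qquad K_n=\frac{2^{n+1}}\kappa.\]
Since $V_0=\emptyset$, we have $F_0=1$. By uniqueness and Harris' inequality, $\Pr_p(x\lr U)\ge(p\theta(p))^2$ for every $x$. So $V_n=\cX$ and $F_n=F$ for all large $n$. Corollary~\ref{cor:scales}(ii) and martingale convergence give $0\le F_n\le K_n$. All constants below are uniform in $p$, $U$ and $n$.

\begin{lemma}\label{lem:tame}
Fix $s'>0$ and $q\ge4$. Then $F_n$ is $(s',q)$-tame with constant $C2^{n/q}$.
\end{lemma}
\begin{proof}
Take $\delta$ from Proposition~\ref{prop:blocks} with $a=1$, then $w$ and $p_0$ from Lemma~\ref{lem:dichotomy}, and then $r$. If $p\ge p_0$, then $F_n\le1/(\kappa\theta(p_0))$, and the decomposition with the single term $H_0=F_n$ suffices.

Otherwise $\pi_p(w)\le\delta$. The function $\kappa F/\Delta$ is $r$-coarse, and it satisfies~\eqref{eq:poly} by Corollary~\ref{cor:scales}(i). By~\eqref{eq:harnack}, $V_n^+\subseteq V_{n+n_0}$ for some $n_0$ depending only on the lattice, $r$ and $\kappa$. So Proposition~\ref{prop:blocks} applies with $K=K_{n+n_0}$.
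\end{proof}

The increment $F_{n+1}-F_n$ is the part of the Fourier expansion of $F$ on the sets $S\subseteq V_{n+1}$ with $S\not\subseteq V_n$. The next lemma bounds its low-degree part in terms of a revealment under the conditioned measure $Q$. The random splitting in the proof goes back to~\cite{Tal96,BKS99}, and the entropy estimate is in the spirit of~\cite{DM23}.

\begin{lemma}\label{lem:low}
There is $C_1\ge2$, depending only on $\kappa$, with the following property. If $Q(N(x)\lr\infty)\le\delta$ for all $x\notin V_n$, then for every $\ell\ge1$,
\[\sum_{S\subseteq V_{n+1},\ S\not\subseteq V_n,\ |S|\le\ell}\widehat F(S)^2\le C_1^\ell\,K_{n+1}^{1/8}\,\delta^{1/2}.\]
\end{lemma}
\begin{proof}
Write $K=K_{n+1}$. It suffices to bound the sum over an arbitrary finite family $\cS$ of such sets. A uniformly random subset of $(\bigcup\cS)\setminus V_n$ meets each $S\in\cS$ in exactly one cell with probability at least $2^{-\ell}$. So there is a finite $X\subseteq V_{n+1}\setminus V_n$ with
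\begin{equation}\label{eq:split}
\Sigma:=\sum_{S\in\cS,\ |S\cap X|=1}\widehat F(S)^2\ge2^{-\ell}\sum_{S\in\cS}\widehat F(S)^2.
\end{equation}
For $x\in X$, let $g_x=\sum_{S\in\cS,\,S\cap X=\{x\}}\widehat F(S)\chi_{S\setminus\{x\}}$. This function depends only on the cells of $V_{n+1}\setminus X$, and
\[\Sigma=\sum_{x\in X}\|g_x\|_2^2=\E_Q\Big[\sum_{x\in X}\chi_xg_x\Big].\]

Reveal all cells outside $X$. Then, as long as some unqueried cell of $X$ is adjacent to an infinite cluster of cells known to be open, query the first such cell in a fixed order. Let $\cJ\subseteq X$ be the queried set. Since $X$ is finite, this procedure finds all infinite clusters of $\omega$, and so it determines $A$. Every $x\in\cJ$ satisfies $N(x)\lr\infty$, so $Q(x\in\cJ)\le\delta$. Put
\[Y=\sum_{x\in\cJ}\chi_xg_x,\qquad Z=\sum_{x\in\cJ}g_x^2.\]
The unqueried cells keep their law under $Q$, so $\Sigma=\E_QY$.

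Under $\Pr_p$, and given $\omega_{\cX\setminus X}$, the numbers $g_x$ are fixed and each query reveals a fresh variable $\chi_x$. Hoeffding's lemma gives $\E\e^{t\chi_x}\le\e^{bt^2}$ for all real $t$, with $b=\kappa^{-2}$. Applying this at each query yields
\[\E\big[\e^{tY-bt^2Z}\bigm|\omega_{\cX\setminus X}\big]\le1.\]
The event $\{\omega\cup X\in A\}$ contains $A$ and depends only on $\omega_{\cX\setminus X}$. By Corollary~\ref{cor:scales}(ii), its probability is at most $K\Pr_p(A)$. Hence $\E_Q[\e^{tY-bt^2Z}]\le K$. By Jensen's inequality, $t\Sigma\le\log K+bt^2\E_QZ$ for all $t>0$, and so
\begin{equation}\label{eq:entropy}
\Sigma^2\le4b\log K\cdot\E_QZ.
\end{equation}

Since $\E F_{n+1}=1$ and $0\le F_{n+1}\le K$, we have $\|F_{n+1}\|_{8/7}\le K^{1/8}$. H\"older's inequality gives
\[\E_Q[g_x^4]=\E[F_{n+1}g_x^4]\le K^{1/8}\|g_x\|_{32}^4.\]
By the Cauchy-Schwarz inequality and~\eqref{eq:Bonami},
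\[\E_QZ\le\sum_{x\in X}Q(x\in\cJ)^{1/2}\,\E_Q[g_x^4]^{1/2}\le\delta^{1/2}K^{1/16}C^\ell\,\Sigma.\]
Insert this into~\eqref{eq:entropy}, use $\log K\le16K^{1/16}$, and recall~\eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lem:increment}
There is $c_1>0$ such that $\|P_s(F_{n+1}-F_n)\|_2\le C2^{-c_1n}$ for all $n\ge0$.
\end{lemma}
\begin{proof}
Split the Fourier expansion at degree $\ell$. By Corollary~\ref{cor:scales}(iii), Lemma~\ref{lem:low} applies with $\delta=C2^{-n/2}$. Hence
\[\|P_s(F_{n+1}-F_n)\|_2^2\le C\,C_1^\ell\,2^{-n/8}+\e^{-s\ell}\|P_{s/2}F_{n+1}\|_2^2.\]
Take $\ell=1+\lfloor n/(16\log_2C_1)\rfloor$. The first term is at most $C2^{-n/16}$. Also $\e^{-s\ell}\le2^{-c_2n}$ for some $c_2>0$ depending only on $s$ and $\kappa$. Lemma~\ref{lem:tame}, with $s'=s/2$ and $q=\max(4,4/c_2)$, bounds the second term by $C2^{-c_2n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}]
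Let $F_{i,n}$ be the functions above for the parameter $p_i$ and the set $U_i$. Put $\Phi_n=\E\prod_iF_{i,n}(\omega^i)$. Then $\Phi_0=1$, and $\Phi_n=\Phi(U_1,\dots,U_k)$ for all large $n$. Changing one factor at a time,
\[\Phi_{n+1}-\Phi_n=\sum_{i=1}^k\E\Big[(F_{i,n+1}-F_{i,n})(\omega^i)\prod_{j<i}F_{j,n+1}(\omega^j)\prod_{j>i}F_{j,n}(\omega^j)\Big].\]
Take $q=\max(2k,4k/c_1)$. The increments are bounded by $K_{n+1}$, so Lemmas~\ref{lem:multi}, \ref{lem:tame} and~\ref{lem:increment} give
\begin{equation}\label{eq:telescope}
|\Phi_{n+1}-\Phi_n|\le C2^{kn/q}\max_i\|P_s(F_{i,n+1}-F_{i,n})\|_2^{1-1/q}\le C2^{-c_1n/4}.
\end{equation}
Summing over $n$ proves (i).

For (ii), let $U=\Lambda_R$. By~\eqref{eq:telescope} and dominated convergence, it suffices to show that, for each fixed $n$, $\|P_s(F_{n+1}-F_n)\|_2\to0$ as $R\to\infty$, uniformly in $p$. Let $\delta>0$, and take $w$ and $p_0$ from Lemma~\ref{lem:dichotomy}. If $p\ge p_0$, then
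\[\|F_{n+1}-F_n\|_2^2\le\mathrm{Var}(F)\le\frac1{\Pr_{p_0}(\Lambda_R\lr\infty)}-1\xrightarrow[R\to\infty]{}0.\]

Suppose instead that $\pi_p(w)\le\delta$. Let $R\ge w+2$, and let $x_0$ be a cell with position $0$. An infinite open path from $x_0$ contains a path from $N(x_0)$ to distance $w$, using only cells within distance $w$ of $x_0$. It also contains an infinite path from $\Lambda_R$ using none of these cells. By independence and~\eqref{eq:cell}, $\kappa\theta(p)\le\delta\,\Pr_p(A)$. Therefore
\[Q(N(x)\lr\infty)\le\frac{\Delta\theta(p)}{\Pr_p(A)}\le\frac{\Delta\delta}\kappa\qquad\text{for every cell $x$.}\]
Lemma~\ref{lem:low} then gives, for every $\ell\ge1$,
\[\|P_s(F_{n+1}-F_n)\|_2^2\le C_1^\ell K_{n+1}^{1/8}(\Delta\delta/\kappa)^{1/2}+\e^{-2s\ell}K_{n+1}^2.\]
This is as small as we wish if we choose first $\ell$ large and then $\delta$ small.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exp}}

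With one color per edge, the family $(G^i)$ is not decorrelated. We can, however, add randomness to each $G^i$ without changing which vertices it connects.

\begin{lemma}\label{lem:gadget}
Fix $k$ and $\kappa$. There is $s>0$ such that, for every $\kappa$-regular $\nu$, the coloring can be coupled with an $s$-decorrelated family $\omega^i\sim\Pr_{p_i^*}$ in which $\omega^i$ and $G^i$ connect the same pairs of vertices. In case {\rm(a)}, one may take $\omega^i=G^i$.
\end{lemma}
\begin{proof}
In case (a), apply Lemma~\ref{lem:decor} with single cells as groups. A cell with color set $\{i\}$ and a cell with at least two colors are both open in every $G^j$ with $j\ne i$. Only the second is open in $G^i$.

In case (b), take as groups the edge sets of the cubes $z+\{0,1\}^d$, where the coordinates of $z$ are all even or all odd. Each edge of $\Z^d$ lies in exactly one of them. Independently for each cube and each $i$, resample $G^i$ in the cube from $\Pr_{p_i^*}$, conditioned to induce the same partition of the vertices of the cube into connected parts. The result $\omega^i$ has law $\Pr_{p_i^*}$ and connects the same pairs of vertices as $G^i$.

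It remains to check the hypothesis of Lemma~\ref{lem:decor}. Fix $i$, and two configurations $\xi$ and $\xi'=\xi\cup\{e\}$ of a cube, with $e\notin\xi$. Choose two further distinct colors $j$ and $l$. In a first coloring, give color $j$ to the edges of $\xi$ and color $i$ to all other edges. In a second coloring, change the color of $e$ to $l$.

The graph $G^i$ equals $\xi$ in the first coloring and $\xi'$ in the second. For $h\ne i,l$, the graph $G^h$ is the same in both. The graph $G^l$ is the whole cube in the first and the cube minus $e$ in the second, so it is connected in both. Let $y$ be the value of $(G^h)_{h\ne i}$ in the first coloring. After resampling, both $(\xi,y)$ and $(\xi',y)$ occur with probability bounded below in terms of $\kappa$, $k$ and $d$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $\nu$ be $\kappa$-regular and let $R\ge1$ be an integer. With probability at least $\kappa^{|\Lambda_R|}$, every $G^i\cap\Lambda_R$ connects all the vertices of $[-R,R]^d$.
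\end{lemma}
\begin{proof}
In case (a), let every cell of $\Lambda_R$ have at least two colors. In case (b), it suffices to give each edge of the box one of the colors $1,2,3$, so that deleting any color leaves the box connected.

Start with the square $\{-1,0,1\}^2$. At each corner, give color $1$ to one of the two edges. Give the other edge color $2$ at the corner $(1,1)$, and color $3$ at the three other corners. Give color $3$ to the edge from the center to $(1,0)$, and color $2$ to the other edges at the center. Each of the three deletions leaves the square connected.

Now enlarge the box by one layer at a time. Attach two adjacent vertices of the new layer by a path of three edges with distinct colors, whose two ends are in the old box. Attach each further vertex by two edges with distinct colors, one to the old box and one to an earlier vertex of the layer. Both operations preserve the property. Unused edges are colored arbitrarily.
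\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By uniqueness of the infinite clusters, the vertices that lie in an infinite cluster of every $G^i$ are all CA-connected. They form a stationary set, which is almost surely empty or infinite. Hence
\[\widetilde\theta(\nu)=\Pr(0\lr\infty\text{ in every }G^i).\]
If some $\theta(p_i^*)$ vanishes, there is nothing to prove. Otherwise, since $p_i^*\in[\kappa,1-\kappa]$, Theorem~\ref{thm:decouple} applies to the family of Lemma~\ref{lem:gadget}. Part (i), with each $U_i$ the set of cells containing the origin, is the upper bound.

By part (ii), there is $R\ge1$, independent of $\nu$, such that with probability at least $\frac12\prod_i\theta(p_i^*)$ every $G^i$ has an infinite cluster containing a vertex of $[-R,R]^d$. In that case, every $G^i$ contains an infinite path that starts in $N(\Lambda_R)$ and avoids $\Lambda_R$. This last event is independent of the colors in $\Lambda_R$. Intersecting it with the event of Lemma~\ref{lem:box} gives
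\[\widetilde\theta(\nu)\ge\tfrac12\kappa^{|\Lambda_R|}\prod_{i=1}^k\theta(p_i^*).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
In the two families, $p_i^*$ equals $1-\e^{-\lambda(1-r_i)}$ and $\lambda(1-r_i)$, respectively. For $\lambda<\lambda_c$, the graph $G^1$ has no infinite cluster. Near $\lambda_c$, the laws are $\kappa$-regular for a common $\kappa$, and $\theta(p_i^*)$ is bounded away from zero for $i>m$. Theorem~\ref{thm:main} thus gives $\widetilde\theta(\nu_\lambda)\asymp\theta(p_1^*)^m$, where $p_1^*-p_c\asymp\lambda-\lambda_c$. Finally, as $p\downarrow p_c$, one has $\theta(p)=(p-p_c)^{5/36+o(1)}$ for sites of $\T$~\cite{SW01}, and $\theta(p)\asymp p-p_c$ for bonds of $\Z^d$ with $d\ge11$~\cite{FH17}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

Here $G^1,\dots,G^m$ are critical and the other $G^i$ are supercritical. A subfamily of an $s$-decorrelated family is $s$-decorrelated, so Lemma~\ref{lem:gadget} allows us to apply Corollary~\ref{cor:eps} to $G^1,\dots,G^m$. The colors are independent, so Harris' inequality applies to the whole coloring.

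We use the following observation twice. Suppose that a path is open in $\omega\cup W$, and that its ends are at distance at least $L$. Cutting it at the cells of $W$ produces at most $|W|+1$ pieces whose interior cells are open in $\omega$. One of these pieces has its ends at distance at least $L/(|W|+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
The lower bound follows from Harris' inequality and from $\Pr_p(0\lr v)\ge\theta(p)^2$. The latter inequality and the hypothesis also show that $\theta(p_c)=0$.

For the upper bound, fix $a'\in(0,a)$. Let $W$ be finite, and put $D=(|v|-2)/(|W|+1)$. Suppose that $D\ge2$ and that $0\lr v$ in $\omega\cup W$. By the observation, $N(y)\lr N(z)$ in $\omega$ for two cells $y,z$ at distance at least $D$, each of which belongs to $W$ or contains $0$ or $v$. Each such pair has probability at most $CD^{-a'}$. Therefore
\[\Pr_{p_c}(0\lr v\mid\omega_W)\le C(1+|W|)^{2+a'}|v|^{-a'},\]
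and this bound is trivial if $D<2$. The event $\{0\lr v\}$ is $r$-coarse when $|v|\ge r+2$. Corollary~\ref{cor:eps} gives $\Pr(v\in\widetilde\cC(0))\le C|v|^{-a'(m-\eps)}$ for large $|v|$. Now let $a'\uparrow a$ and $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
Set $\alpha=5m/48$ and $b=\max(2-\alpha,0)$. For $1\le\rho\le R$, let $\cA(\rho,R)$ be the event that an open path joins $\{|x|\le\rho\}$ to $\{|x|\ge R\}$. For integer radii, it depends only on the annulus $\{\rho\le|x|\le R\}$. By~\cite{LSW02} (see also~\cite{Nol08}), for every fixed $\eps\in(0,5/48)$,
\begin{equation}\label{eq:LSW}
\Pr_{p_c}(0\lr\{|x|\ge R\})=R^{-5/48+o(1)},\qquad\Pr_{p_c}(\cA(\rho,R))\le C(\rho/R)^{5/48-\eps}.
\end{equation}

Let $R\ge2\rho$, and put $D=(R-\rho)/(|W|+1)$. Suppose that $D\ge4\rho$ and that $\cA(\rho,R)$ occurs in $\omega\cup W$. By the observation, a translate of $\cA(\rho,D/2)$ centered at a point of $W\cup\{0\}$ occurs in $\omega$. Hence
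\[\Pr_{p_c}(\cA(\rho,R)\mid\omega_W)\le C(1+|W|)^2(\rho/R)^{5/48-\eps},\]
and this bound is trivial if $D<4\rho$. The event is $r$-coarse when $R-\rho\ge r$. So, for every fixed $\alpha'\in(0,\alpha)$, Corollary~\ref{cor:eps} gives
\begin{equation}\label{eq:annulus}
\Pr(\cA(\rho,R)\text{ occurs in every }G^i)\le C(\rho/R)^{\alpha'}.
\end{equation}
This holds for all $1\le\rho\le R$, because $R/\rho$ is bounded in the cases left out.

\emph{Upper bound.} Fix $j\ge2$, and consider $j$ distinct vertices. Let $t_1\le\dots\le t_{j-1}$ be the edge lengths of their minimal spanning tree in the sup-norm, and put $t_0=1$. For $0\le l\le j-2$, keeping the $l$ shortest edges splits the vertices into $j-l$ groups. These have diameter at most $jt_l$ and mutual distance at least $t_{l+1}$. Around one vertex of each group, draw the annulus with radii $2jt_l$ and $\lfloor t_{l+1}/3\rfloor$, provided that the first radius is the smaller one.

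Annuli with the same index $l$ are disjoint. The points of an annulus with index $l$ are at distance between $jt_l$ and $t_{l+1}/3$ from the set of the $j$ vertices, so annuli with different indices are disjoint too. If the $j$ vertices are CA-connected, then every annulus is crossed in every $G^i$. By~\eqref{eq:annulus} and independence, this has probability at most
\[C\prod_{l=0}^{j-2}(t_l/t_{l+1})^{(j-l)\alpha'}\le C\prod_{l=1}^{j-1}t_l^{-\alpha'}.\]
Sum over the possible trees and over the positions of the vertices in $[-n,n]^2$. This gives
\[\E[\Gamma_n^j]\le Cn^2\Big(\sum_{0<|z|\le2n}|z|^{-\alpha'}\Big)^{j-1}.\]
Since $\alpha'<\alpha$ is arbitrary,
\begin{equation}\label{eq:moments}
\E[\Gamma_n^j]\le n^{2+(j-1)b+o(1)}.
\end{equation}
Markov's inequality with $j>2/\eps$ shows that $\Pr(\Gamma_n\ge n^{b+\eps})\to0$.

\emph{Lower bound.} We may assume that $b>0$. Consider the event that every $G^i$ has a circuit in $[-3n,3n]^2$ surrounding $[-n,n]^2$. Its probability is bounded away from zero by the Russo-Seymour-Welsh theorem (see~\cite{Nol08}) and Harris' inequality. On this event, all vertices of $[-n,n]^2$ that are joined to the boundary of $[-3n,3n]^2$ in every $G^i$ lie in one CA-component of the larger box. By~\eqref{eq:LSW} and Harris' inequality, $\E\Gamma_n\ge n^{b-o(1)}$.

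H\"older's inequality and~\eqref{eq:moments} now give, for every fixed $j\ge2$,
\[\Pr\big(\Gamma_n\ge\tfrac12\E\Gamma_n\big)\ge\Big(\frac{(\E\Gamma_n/2)^j}{\E[\Gamma_n^j]}\Big)^{1/(j-1)}\ge n^{-2/(j-1)-o(1)}.\]
So this probability is $n^{-o(1)}$. The box $[-n,n]^2$ contains at least $cn^{2\eps}$ disjoint boxes of radius $\lfloor n^{1-\eps}\rfloor$, and their colorings are independent. With probability tending to $1$, one of them has a CA-component of size at least $n^{(1-\eps)b-o(1)}$. That component is contained in a CA-component of $[-n,n]^2$, which finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} reduces the order parameter of CA-percolation to that of ordinary percolation, up to constants and in every dimension. A natural next question is whether the ratio $\widetilde\theta(\nu_\lambda)/\theta(p_1^*)^m$ converges as $\lambda\downarrow\lambda_c$. Estimate~\eqref{eq:telescope} shows that only boundedly many scales contribute appreciably, so we expect a limit that can be expressed through the incipient infinite cluster. At the critical point in the plane, it would also be interesting to find the order of $\Gamma_n$ for $m\ge20$. We expect it to be polylogarithmic.

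Our regularity assumption leaves out two models in which no cell has several colors: the bond model with $k=2$, and the site model. In the latter, the states of the sites on the boundary of a group matter for connectivity, so the resampling of Lemma~\ref{lem:gadget} does not apply.

Finally, Proposition~\ref{prop:blocks} needs partitions whose margins have small density, and these do not exist on nonamenable graphs. There the infinite clusters of $G^i$ need not be unique, and being connected to infinity in every $G^i$ no longer guarantees an infinite CA-component. We do not know how to locate the threshold in that setting.

\end{document}
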